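# Two functions saturate the squared gradient, and one potential controls the Schrödinger equation, on every closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffe, Duca and Parada showed that a closed Riemannian manifold embedded isometrically in $\mathbb R^n$ carries at most $3^n$ smooth functions that generate a dense cone in $C^\infty$ under $f\mapsto|\nabla f|^2$. We prove that the least possible number of functions is exactly two, on every closed manifold. For generic generators we give a necessary and sufficient condition for density. We also reduce the number of potentials in their controllability theorem from $3^n$ to one.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge1$. Write $C^\infty=C^\infty(M;\mathbb R)$ and
$$\mathsf B(f,h)=g(\nabla f,\nabla h),\qquad \mathsf Q(f)=\mathsf B(f,f).$$
For a subspace $E\subset C^\infty$ define, as in [BDP],
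$$\mathsf H_0=E,\qquad \mathsf H_{j+1}=\Big\{h_0+\sum_{k=1}^{k_0}\mathsf Q(h_k):\ h_0,\dots,h_{k_0}\in \mathsf H_j\Big\},\qquad \mathsf H_\infty(E)=\bigcup_j\mathsf H_j .$$
This is the smallest convex cone that contains $E$ and is stable under $\mathsf Q$. Call $E$ *saturating* if $\mathsf H_\infty(E)$ is dense in $C^\infty$.

### Previous results

The main theorem of Buffe, Duca and Parada [BDP] builds a saturating space of dimension at most $3^n$ from an isometric embedding $M\to\mathbb R^n$. Here $n\ge d+1$, and for a general metric $n$ is of order $d^2/2$. They also obtain small-time global approximate controllability of the bilinear Schrödinger equation with at most $3^n$ potentials. To my knowledge these are the best results for general $M$.

Smaller families are known in special geometries:

- $2d+1$ functions on $\mathbb T^d$, including the constant [DN, BP1, Ne];
- three nonconstant functions on the round $S^2$ [CP];
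- finite families on normal homogeneous spaces, including $d+2$ functions on $S^d$ and seven on $SO(3)$ [Pa].

On $\mathbb R^d$, two potentials can give small-time controllability [BP2]. With one potential, approximate controllability in large time is generic [MS], but there are obstructions in small time [BCT, BBS]. The positive small-time example of [BCC] has drift $|\Delta|^\alpha$ with $\alpha>5/2$. I know of no earlier small-time example with the Laplacian as drift and a single smooth potential.

### New results

A set is *residual* if it contains a countable intersection of dense open sets.

**Theorem A.** *On every $(M,g)$, the least dimension of a saturating space is $2$. More precisely, there is a residual set $\mathcal G\subset C^\infty$ for which the following hold.*

1. *If $f\in\mathcal G$, the $C^\infty$-closure of $\mathsf H_\infty(\mathbb Rf)$ contains every smooth $\varphi\ge0$ that vanishes near the critical set of $f$.*
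2. *If $f_1,\dots,f_q\in\mathcal G$, their span is saturating if and only if it contains a strictly positive function and the $f_i$ have no common critical point. These two conditions are necessary for arbitrary $f_i\in C^\infty$.*
3. *The space $\operatorname{span}\{f,h\}$ is saturating for a residual set of pairs in $\{(f,h):f>0\}$. No one-dimensional space is saturating.*
4. *The least dimension of a space $E$ with $\mathsf H_\infty(E)$ dense in the Sobolev space $H^s(M;\mathbb R)$ is $1$ for $s\le d/2$ and $2$ for $s>d/2$.*

The usual phase-control argument applies $\mathsf Q$ only to functions available with both signs, and it permits limits at each stage; see [BP1, proof of Proposition 22]. Accordingly, let $\mathsf R(E)$ be the smallest closed convex cone in $C^\infty$ that contains $E$, and contains $\mathsf Q(w)$ whenever it contains both $w$ and $-w$. Then $\mathsf R(E)\subset\overline{\mathsf H_\infty(E)}$. A bound independent of $M$ also holds under this stricter rule.

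**Theorem B.** *For a residual set of pairs $(f,h)\in(C^\infty)^2$, the space $E=\operatorname{span}\{f,h,\mathsf Q(f)+\mathsf Q(h)\}$ satisfies $\mathsf R(E)=C^\infty$.*

For the Schrödinger equation, a separate argument gives the optimal number of potentials.

**Theorem C.** *Let $M$ be connected. There is a single $f\in C^\infty$ with the following property. For every real $V\in L^\infty(M)$, all $T,\eta>0$, and all unit vectors $\psi_0,\psi_1\in L^2(M;\mathbb C)$, there is a piecewise constant $u:[0,T]\to\mathbb R$ such that the solution of*
$$i\partial_t\psi=(-\Delta+V+u(t)f)\psi,\qquad\psi(0)=\psi_0,$$
*satisfies $\|\psi(T)-\psi_1\|_{L^2}<\eta$.*

Our functions come from Baire's theorem, whereas those of [BDP] are explicit in terms of the embedding. I do not know whether three can be lowered to two in Theorem B.

## 2. A category lemma

The following form of Fort's theorem [Fo] allows us to perturb the generators while approximating a target.

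**Lemma 1.** *Let $Y$ be a complete metric space and $\mathcal W$ a family of continuous maps $Y\to C^\infty$. Put $\mathcal W(y)=\{W(y):W\in\mathcal W\}$. For all $y$ in a residual set, the following holds: if $y_n\to y$, $w_n\in\mathcal W(y_n)$ and $w_n\to w$, then $w\in\overline{\mathcal W(y)}$.*

*Proof.* Let $(N_j)$ be a countable base of $C^\infty$. The sets $O_j=\{y:\mathcal W(y)\cap N_j\ne\emptyset\}$ are open, so their boundaries are closed and nowhere dense. Take $y\notin\bigcup_j\partial O_j$. If $w\in N_j$, then $y_n\in O_j$ for large $n$. Thus $y\in\overline{O_j}$, and hence $y\in O_j$. ∎

## 3. A two-scale calculus

Fix $f\in C^\infty$ and a point $x_0$ with $df(x_0)\neq0$. Let $X$ denote differentiation along $\nabla f$. By the flow-box theorem there are an open set $\Omega\ni x_0$ and $\sigma\in C^\infty$ with
$$X\sigma=1\quad\text{on }\Omega .$$
In particular $\mathsf Q(\sigma)>0$ on $\Omega$.

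A *symbol* is a finite sum
$$w=\sum_{j,k\in\mathbb Z}\varepsilon^jw_{jk}(x)e^{ik\theta},$$
where $w_{jk}\in C^\infty(M;\mathbb C)$, $w_{j,-k}=\overline{w_{jk}}$, and $\operatorname{supp}w_{jk}\subset\Omega$ for $k\ne0$. For a number $\varepsilon\in(0,1]$, let $w^\varepsilon\in C^\infty$ be obtained by substituting $\theta=\varepsilon^{-3}\sigma(x)$.

Define $\mathsf B$ and $\mathsf Q$ on symbols using the gradient
$$\nabla_xw+\varepsilon^{-3}(\partial_\theta w)\nabla\sigma .$$
Then $\mathsf B(v,w)$ is a symbol and $\mathsf B(v,w)^\varepsilon=\mathsf B(v^\varepsilon,w^\varepsilon)$. The shifts $\tau_\alpha:\theta\mapsto\theta+\alpha$ satisfy $\tau_\alpha\mathsf B(v,w)=\mathsf B(\tau_\alpha v,\tau_\alpha w)$. Write $\langle w\rangle$ for the mean in $\theta$.

Let $\mathcal P_0$ be the space of symbols without negative powers of $\varepsilon$. Let $\mathcal S\subset\mathcal P_0$ consist of those independent of $\theta$. For integers $s\ge0$ put
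$$\mathcal P_s=\mathcal S+\varepsilon^s\mathcal P_0 .$$
Thus $\varepsilon^j\mathcal P_s\subset\mathcal P_{s+j}\subset\mathcal P_s$ for $j\ge0$. The formula for the gradient gives
$$
\begin{aligned}
&\mathsf B(\mathcal P_s,\mathcal P_s)\subset\mathcal P_{s-3}\quad(s\ge3),
&&\mathsf B(\mathcal P_2,\mathcal P_2)\subset\varepsilon^{-2}\mathcal P_0,\\
&\mathsf B(\mathcal P_0,\mathcal P_3)\subset\varepsilon^{-3}\mathcal P_0,
&&\mathsf B(\mathcal P_0,\mathcal P_0)\subset\varepsilon^{-6}\mathcal P_0 .
\end{aligned}\tag{1}
$$
By the chain rule,
$$\|w^\varepsilon\|_{C^\ell}=O(\varepsilon^{R-3\ell})\ \text{ for } w\in\varepsilon^R\mathcal P_0,
\qquad \|w^\varepsilon\|_{C^\ell}=O(\varepsilon)\ \text{ for }w\in\varepsilon\mathcal S.\tag{2}$$
Since $\partial_\theta w$ is supported where $X\sigma=1$, we have on symbols
$$D:=\varepsilon^3\mathsf B(f,\cdot)=\partial_\theta+\varepsilon^3X,\tag{3}$$
where $X$ acts only on the variable $x$.

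A *multiplier* $T_\mu$ multiplies the $k$-th Fourier mode by a number $\mu(k)$, with $\mu(-k)=\overline{\mu(k)}$. The shifts and the mean are multipliers.

**Lemma 2.** *Given $w\in\mathcal P_s$, a multiplier $T_\mu$ and an integer $R\ge1$, there is a real polynomial $P$ with $P(D)w-T_\mu w\in\varepsilon^R\mathcal P_s$.*

*Proof.* Suppose only modes $|k|\le K$ occur in $w$. Let $P$ be the Hermite interpolation polynomial for which $(z-ik)^R$ divides $P(z)-\mu(k)$ for all $|k|\le K$. By uniqueness and symmetry, $P$ is real. On the $k$-th mode, $D=ik+\varepsilon^3X$. So on that mode $P(D)-\mu(k)$ is $(\varepsilon^3X)^R$ times a polynomial in $\varepsilon^3X$. ∎

Now fix a real $b\in C_c^\infty(\Omega)$ and put
$$a=b\sqrt{2/\mathsf Q(\sigma)}\in C_c^\infty(\Omega),\qquad U=a\cos\theta .$$
Thus $\frac12a^2\mathsf Q(\sigma)=b^2$. We will produce $b^2$ as the mean squared gradient of a fast oscillation, an idea that goes back to Nash [Na].

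A *wave of order $s$* is a symbol belonging to
$$f+\varepsilon^s\tau_cU+\varepsilon\mathcal P_s$$
for some $c\in\mathbb R$. It lies in $\mathcal P_s$. The following map amplifies waves and commutes with shifts:
$$\mathsf A(w)=w+\tfrac{\varepsilon}{2}\mathsf Q(w).$$

**Lemma 3.** *Let $s\ge4$. Then $\mathsf A(\mathcal P_s)\subset\mathcal P_{s-2}$, and:*

1. *if $w,w'\in\mathcal P_s$ and $w-w'\in\varepsilon^R\mathcal P_s$, then $\mathsf A(w)-\mathsf A(w')\in\varepsilon^R\mathcal P_{s-2}$;*
2. *$\mathsf A$ maps waves of order $s$ to waves of order $s-2$.*

*Proof.* The inclusion and part 1 follow from (1) and
$$\mathsf A(w)-\mathsf A(w')=w-w'+\tfrac\varepsilon2\mathsf B(w-w',w+w').$$
For part 2, by part 1 and shift invariance it suffices to treat $w=f+\varepsilon^sU$. By (3),
$$\mathsf A(w)=f+\varepsilon^{s-2}\partial_\theta U+
\Big[\tfrac\varepsilon2\mathsf Q(f)+\varepsilon^sU+\varepsilon^{s+1}XU+\tfrac12\varepsilon^{2s+1}\mathsf Q(U)\Big].$$
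The last term lies in $\varepsilon^{2s-5}\mathcal P_0$, and $2s-5\ge s-1$. So the bracket lies in $\varepsilon\mathcal P_{s-2}$. Finally, $\partial_\theta U=\tau_{\pi/2}U$. ∎

## 4. Proof of Theorem A

**Proposition 4.** *With $f,\Omega,b$ as above, there are $f_n\to f$ and $\varphi_n\in\mathsf H_\infty(\mathbb Rf_n)$ with $\varphi_n\to b^2$, both limits being in $C^\infty$.*

We add a tiny oscillation to $f$ and amplify it until it dominates. The difficulty is then to remove the oscillation in every $C^\ell$ norm using only positive combinations. We do this by constructing accurate shifted copies inside the cone and averaging them.

*Proof.* By a diagonal argument it suffices to obtain convergence in $C^\ell$ for each fixed $\ell$. Put
$$R=3\ell+2,\qquad F=f+\varepsilon^{4R}U .$$
By (2), $F^\varepsilon\to f$ in $C^\ell$.

Let $\mathcal C$ be the smallest convex cone of symbols that contains $\pm F$ and is stable under $\mathsf Q$ and under multiplication by $\varepsilon$. Then
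$$w\in\mathcal C\quad\Longrightarrow\quad w^\varepsilon\in\mathsf H_\infty(\mathbb RF^\varepsilon).$$
By (2), it suffices to find an element of $\mathcal C$ in $b^2+\varepsilon\mathcal S+\varepsilon^R\mathcal P_0$.

**Step 1: shifted copies as differences.** The symbol $F$ is a wave of order $4R$. By Lemma 3, the iterate $v=\mathsf A^{2R-2}(F)\in\mathcal C$ is a wave of order $4$.

Let $\mathcal L=(\mathcal C\cap\mathcal P_4)-(\mathcal C\cap\mathcal P_4)$, a real vector space containing $v$. The operator $D_F=\varepsilon^3\mathsf B(F,\cdot)$ preserves $\mathcal L$. Indeed, for $w\in\mathcal C\cap\mathcal P_4$,
$$4D_Fw=\varepsilon^3\mathsf Q(w+F)-\varepsilon^3\mathsf Q(w-F),$$
and both $\varepsilon^3\mathsf Q(w\pm F)$ lie in $\mathcal C\cap\mathcal P_4$.

Both $D$ and $D_F$ preserve $\mathcal P_4$ and $\varepsilon^R\mathcal P_4$. By (1),
$$(D_F-D)\mathcal P_4\subset\varepsilon^{4R}\mathcal P_0\subset\varepsilon^R\mathcal P_4.$$
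They therefore induce the same operator on $\mathcal P_4/\varepsilon^R\mathcal P_4$. For each $\alpha\in\mathbb R$, Lemma 2 now gives a real polynomial $P$ with $P(D_F)v\in\tau_\alpha v+\varepsilon^R\mathcal P_4$. Hence there are $v_\alpha^\pm\in\mathcal C\cap\mathcal P_4$ such that
$$v_\alpha^+-v_\alpha^-\in\tau_\alpha v+\varepsilon^R\mathcal P_4.\tag{4}$$

**Step 2: shifted copies inside the cone.** Define
$$w_\alpha=F+\tfrac12\varepsilon^{R+1}\Big[\mathsf Q(F+\varepsilon^Rv_\alpha^+)+\mathsf Q(-F+\varepsilon^Rv_\alpha^-)\Big]\in\mathcal C.$$
Expanding,
$$w_\alpha=F+\varepsilon^{R+1}\mathsf Q(F)+\varepsilon^{2R+1}\mathsf B(F,v_\alpha^+-v_\alpha^-)
+\tfrac12\varepsilon^{3R+1}\big[\mathsf Q(v^+_\alpha)+\mathsf Q(v^-_\alpha)\big].$$
We reduce this modulo
$$\mathcal I=\varepsilon^R\mathcal P_{2R+2}=\varepsilon^R\mathcal S+\varepsilon^{3R+2}\mathcal P_0.$$
By (1), (4) and $R\ge2$, each of the following belongs to $\mathcal I$:

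- $F-f$ and $\varepsilon^{2R+1}\mathsf B(F-f,v_\alpha^+-v_\alpha^-)$, which lie in $\varepsilon^{4R}\mathcal P_0$;
- $\varepsilon^{R+1}\mathsf Q(F)$, which lies in $\varepsilon^R\mathcal P_{4R-2}$;
- $\varepsilon^{3R+1}\mathsf Q(v_\alpha^\pm)$ and $\varepsilon^{2R+1}\mathsf B(f,v_\alpha^+-v_\alpha^--\tau_\alpha v)$, which lie in $\varepsilon^{3R+1}\mathcal P_1$.

Consequently
$$w_\alpha\in\tau_\alpha w+\varepsilon^R\mathcal P_{2R+2},\qquad\text{where } w:=f+\varepsilon^{2R+1}\mathsf B(f,v).\tag{5}$$
Since $v$ is a wave of order $4$, (1) and (3) give $\mathsf B(f,v)\in\mathsf Q(f)+\varepsilon\tau_cU+\varepsilon\mathcal P_1$ for some $c$. So $w$ is a wave of order $2R+2$.

**Step 3: amplification and averaging.** By Lemma 3 and (5), $z=\mathsf A^R(w)$ is a wave of order $2$, and
$$\mathsf A^R(w_\alpha)\in\tau_\alpha z+\varepsilon^R\mathcal P_2 .$$
Put $y=\varepsilon^2\mathsf Q(z)$ and $y_\alpha=\varepsilon^2\mathsf Q(\mathsf A^R(w_\alpha))\in\mathcal C$. By (1) and the formula for the gradient,
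$$y_\alpha\in\tau_\alpha y+\varepsilon^R\mathcal P_0,\qquad
y\in a^2\mathsf Q(\sigma)\sin^2(\theta+c')+\varepsilon\mathcal P_0$$
for some $c'$. In particular $\langle y\rangle\in b^2+\varepsilon\mathcal S$.

Choose $N$ larger than every frequency occurring in $y$. Then
$$\frac1N\sum_{j=1}^N y_{2\pi j/N}\in\langle y\rangle+\varepsilon^R\mathcal P_0\subset b^2+\varepsilon\mathcal S+\varepsilon^R\mathcal P_0 .$$
The left side belongs to $\mathcal C$, as required. ∎

**Proof of Theorem A.** Apply Lemma 1 with $Y=C^\infty$ to all finite expressions built from $\pm f$ by sums, nonnegative multiples and $\mathsf Q$. For this family $\mathcal W(f)=\mathsf H_\infty(\mathbb Rf)$. Let $\mathcal G$ be the resulting residual set.

*Part 1.* Let $f\in\mathcal G$. By Proposition 4, each noncritical point has a neighbourhood $\Omega$ such that $b^2\in\overline{\mathsf H_\infty(\mathbb Rf)}$ for all $b\in C_c^\infty(\Omega)$. Choose finitely many smooth $\chi_i$, each supported in such a neighbourhood, with $\sum\chi_i^2=1$ on $\operatorname{supp}\varphi$. For $\delta>0$,
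$$\varphi+\delta\sum_i\chi_i^2=\sum_i\big(\chi_i\sqrt{\varphi+\delta}\big)^2\in\overline{\mathsf H_\infty(\mathbb Rf)}.$$
Now let $\delta\to0$.

*Part 2.* Let $E=\operatorname{span}\{f_i\}$ satisfy the two conditions. By a partition of unity, every smooth $\varphi\ge0$ is a sum of smooth $\varphi_i\ge0$, with $\varphi_i$ vanishing near the critical set of $f_i$. By part 1, $\varphi\in\overline{\mathsf H_\infty(E)}$. If $e\in E$ is strictly positive, an arbitrary $\varphi\in C^\infty$ equals $(\varphi+\lambda e)-\lambda e$, with $\varphi+\lambda e\ge0$ for large $\lambda$. So $E$ is saturating.

Conversely, let $E$ be any saturating space. Every element of $\mathsf H_\infty(E)$ is an element of $E$ plus a nonnegative function. By density one such element is strictly negative, so $E$ contains a strictly negative function, and hence a strictly positive one. Also, for each point $x$, the space $\{w:dw(x)=0\}$ is closed, proper and stable under $\mathsf Q$. It therefore cannot contain $E$.

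*Part 3.* Pairs with no common critical point form an open set. It is dense: make $f$ Morse, then perturb $h$ near finitely many points. Intersect this set with $\mathcal G\times\mathcal G$ and apply part 2. A single function always has a critical point, so no line is saturating.

*Part 4.* Choose a positive Morse function $f\in\mathcal G$. Let $0\le\zeta_n\le1$ be the sum of fixed bumps rescaled to radius $1/n$ about its critical points, with $\zeta_n=1$ near these points. By scaling, $\zeta_n$ is bounded in $H^{d/2}$ and tends to $0$ in $L^2$. Hence it tends weakly to $0$ in $H^{d/2}$. By Mazur's lemma, suitable convex combinations $\zeta_n'$ tend to $0$ strongly.

For $\varphi\in C^\infty$ and large $\lambda$, part 1 gives
$$(1-\zeta_n')(\varphi+\lambda f)-\lambda f\in\overline{\mathsf H_\infty(\mathbb Rf)}.$$
These functions tend to $\varphi$ in $H^{d/2}$. This settles $s\le d/2$.

For $s>d/2$, density in $H^s$ implies density in $C^0$. Any $f$ has two distinct critical points $x,x'$. For $w\in\mathsf H_\infty(\mathbb Rf)$, the vector $(w(x),w(x'))$ is a multiple of $(f(x),f(x'))$. So one function does not suffice, while two do by part 3. ∎

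## 5. Proof of Theorem B

Let $\mathsf W(f,h)$ be the smallest vector space that contains $f,h$ and is stable under $\mathsf B(f,\cdot)$ and $\mathsf B(h,\cdot)$.

**We have $\mathsf W(f,h)\subset\mathsf R(E)$.** The cone $\mathsf R(E)$ contains $\mathsf Q(f)$, $\mathsf Q(h)$ and $-\mathsf Q(f)-\mathsf Q(h)$. So it contains $-\mathsf Q(f)$ and $-\mathsf Q(h)$. If $\pm w\in\mathsf R(E)$, then
$$\pm2\mathsf B(f,w)=\lim_{t\downarrow0}t^{-1}\big(\mathsf Q(f\pm tw)-\mathsf Q(f)\big)\in\mathsf R(E),$$
and likewise with $h$ in place of $f$. Thus the vector space $\mathsf R(E)\cap-\mathsf R(E)$ contains $\mathsf W(f,h)$.

**For generic pairs, $\mathsf W(f,h)$ is dense.** Take $(f,h)$ with no common critical point, in the residual set that Lemma 1 gives for the expressions defining $\mathsf W$. Let $x_0\in M$. By symmetry assume $df(x_0)\ne0$, and use the notation of Section 3. Fix $\ell$, and put $R=3\ell+1$ and $H=h+\varepsilon^RU$.

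Let $\mathcal V$ be the smallest vector space of symbols that contains $H$ and is stable under $\mathsf B(f,\cdot)$, $\mathsf B(H,\cdot)$ and multiplication by $\varepsilon^{\pm1}$. Its elements satisfy $w^\varepsilon\in\mathsf W(f,H^\varepsilon)$. Put
$$\widehat{\mathcal V}=\bigcap_{j\ge0}(\mathcal V+\varepsilon^j\mathcal P_0).$$
By (1), $\widehat{\mathcal V}$ is stable under the same operations. By Lemma 2, it is also stable under all multipliers. It therefore contains $U=\varepsilon^{-R}(H-\langle H\rangle)$. Since $\langle\mathsf B(h,U)\rangle=0$, it also contains
$$\varepsilon^{6-R}\langle\mathsf B(H,U)\rangle=\varepsilon^6\langle\mathsf Q(U)\rangle=b^2+\tfrac12\varepsilon^6\mathsf Q(a).$$

So some $w\in\mathcal V$ lies in $b^2+\varepsilon\mathcal S+\varepsilon^R\mathcal P_0$. By (2), $H^\varepsilon\to h$ and $w^\varepsilon\to b^2$ in $C^\ell$. As $\ell$ is arbitrary, Lemma 1 gives $b^2\in\overline{\mathsf W(f,h)}$ for every $b\in C_c^\infty(\Omega)$.

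The sets $\Omega$ cover $M$. Every strictly positive function is therefore a finite sum of such squares, and strictly positive functions span $C^\infty$. ∎

## 6. Proof of Theorem C

In this section $M$ is connected and $\|\cdot\|$ is the $L^2$ norm. A *pulse sequence* is a list $\pi=(\lambda_1,t_1,\dots,\lambda_n,t_n)$ with $\lambda_j\in\mathbb R$ and $t_j\ge0$. Its duration is $|\pi|=\sum t_j$, and its propagator is
$$G_\pi(f)=e^{it_n\Delta}e^{i\lambda_nf}\cdots e^{it_1\Delta}e^{i\lambda_1f}.$$
For fixed $\pi$, this unitary operator depends continuously on $f$ in operator norm. We will find $f\in C^\infty$ with the following property.

**(∗)** *For all unit vectors $\psi_0,\psi_1$ and all $\eta>0$, there is $\pi$ with $|\pi|<\eta$ and $\|G_\pi(f)\psi_0-\psi_1\|<\eta$.*

We start from potentials that vanish on a ball. Any state can be driven into that ball. There, an arbitrarily small change of the potential supplies any finite list of phases. Baire's theorem then gives one potential that works for all pairs of states.

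### 6.1. Wells

Fix $o\in M$ and let $r=\operatorname{dist}(o,\cdot)$. Let $\mathcal M$ be the set of Morse functions $\kappa$ whose only local minimum is $o$ and which equal $r^2$ near $o$.

This set is nonempty. A closed connected manifold has a Morse function with exactly one local minimum [Mor]. After subtracting a constant, it equals $|y|^2$ in a Morse chart, whose orientation we may choose. By the disc theorem, a diffeomorphism of $M$ identifies this chart, near its centre, with normal coordinates at $o$.

A *well* is a function $f=\beta\circ\kappa$, where:

- $\kappa\in\mathcal M$;
- $\rho>0$ is so small that $3\rho$ is less than the injectivity radius at $o$, $\kappa=r^2$ on $\{r\le3\rho\}$, and $\kappa>\rho^2$ on $\{r>\rho\}$;
- $\beta\in C^\infty(\mathbb R)$ vanishes on $(-\infty,\rho^2]$, and $\beta'>0$ on $(\rho^2,\infty)$.

Its *floor* is the ball $\mathbb B=\{r<\rho\}$. We regard $L^2(\mathbb B)$ as a subspace of $L^2(M)$.

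Let $Z$ be the closure of the set of wells in $C^\infty$. It is a nonempty complete metric space. We will use the following observation.

**(Z)** *If $\kappa\in\mathcal M$, and $\gamma$ is smooth, nondecreasing and zero on $(-\infty,c]$ for some $c>0$, then $\gamma\circ\kappa\in Z$.*

Indeed, take a well $\beta\circ\kappa$ with $\rho^2\le c$. Then $(\gamma+\delta\beta)\circ\kappa$ is a well for every $\delta>0$.

### 6.2. Driving a state onto the floor

For classical particles, the use of kicks and free flights to follow gradient lines appears in [BBS, Section 2].

**Lemma 5.** *Let $f$ be a well with floor $\mathbb B$, let $\|\psi\|=1$, and let $\eta>0$. There are $\pi$ with $|\pi|<\eta$ and a unit vector $\chi\in L^2(\mathbb B)$ with $\|G_\pi(f)\psi-\chi\|<\eta$.*

*Proof.* Put $\Gamma_t(x)=\exp_x(-t\nabla f(x))$. For any unit vector $\phi$ and fixed $t$,
$$\big|e^{i\hbar\Delta/2}e^{-itf/\hbar}\phi\big|^2dx\ \rightharpoonup\ (\Gamma_t)_*(|\phi|^2dx)\qquad(\hbar\downarrow0).\tag{6}$$
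This follows from two standard facts [Zw, Chapters 5 and 15]. The semiclassical measure of $e^{-itf/\hbar}\phi$ is the image of $|\phi|^2dx$ under $x\mapsto(x,-t\,df(x))$. By Egorov's theorem, $e^{i\hbar\Delta/2}$ transports this measure by the time-one geodesic flow. The resulting measure has mass one, so the position densities converge to its projection on $M$.

Let $\mathcal N$ be the weak closure of $\{|G_\pi(f)\psi|^2dx:|\pi|<\eta\}$. By (6) and continuity of push-forward, $\mathcal N$ is invariant under every $(\Gamma_t)_*$. Let $\Phi_s$ be the flow of $-\nabla f$. Euler's method gives $(\Gamma_{s/n})^n\to\Phi_s$ uniformly. Hence
$$(\Gamma_t\circ\Phi_s)_*(|\psi|^2dx)\in\mathcal N\qquad(s,t\ge0).\tag{7}$$

We claim that there is a function $t(s)$ such that, for almost every $x$, we have $\Gamma_{t(s)}(\Phi_s(x))\in\mathbb B$ for all large $s$.

Points of $\mathbb B$ are fixed by both maps. Outside $\overline{\mathbb B}$, the field $\nabla f$ is a positive multiple of $\nabla\kappa$. The critical points of $\kappa$ other than $o$ have positive index, so their stable manifolds for $-\nabla\kappa$ are null sets. Thus the $\Phi$-orbit of almost every $x\notin\overline{\mathbb B}$ enters the annulus $\{\rho<r\le2\rho\}$.

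In this annulus $f=p(r)$, where $p(r)=\beta(r^2)$. Let $\varrho$ solve $\dot\varrho=-p'(\varrho)$ with $\varrho(0)=2\rho$. Then $\varrho(s)$ decreases to $\rho$ without reaching it. For each such $x$ there is $c_x\in\mathbb R$ with $r(\Phi_s(x))=\varrho(s+c_x)$ for large $s$. Moreover,
$$\frac{d}{ds}\log p'(\varrho(s))=-p''(\varrho(s))\longrightarrow-p''(\rho)=0 .$$
Therefore $p'(\varrho(s+c_x))/p'(\varrho(s))\to1$.

Set $t(s)=\rho/(2p'(\varrho(s)))$. The map $\Gamma_{t(s)}$ moves $\Phi_s(x)$ radially towards $o$ by a distance tending to $\rho/2$. So $r(\Gamma_{t(s)}(\Phi_s(x)))\to\rho/2$, which proves the claim.

By (7) and dominated convergence, $\sup_{\nu\in\mathcal N}\nu(\mathbb B)=1$. Since $\mathbb B$ is open, the portmanteau theorem gives
$$\sup_{|\pi|<\eta}\int_{\mathbb B}|G_\pi(f)\psi|^2dx=1.$$
For a suitable $\pi$, take $\chi$ to be the normalized restriction of $G_\pi(f)\psi$ to $\mathbb B$. ∎

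### 6.3. Moving on the floor with arbitrary phases

The next lemma localizes the phase-and-transport method of [BP1], using Moser's interpolation of densities [Mos].

**Lemma 6.** *Let $\chi,\chi'\in L^2(\mathbb B)$ be unit vectors and let $\eta>0$. There are $\chi_0=\chi,\chi_1,\dots,\chi_n=\chi'$ in $L^2(\mathbb B)$, measurable $\phi_j:\mathbb B\to\mathbb R$ and $t_j\ge0$ such that*
$$\sum_jt_j<\eta,\qquad\sum_j\big\|e^{it_j\Delta}e^{i\phi_j}\chi_{j-1}-\chi_j\big\|<\eta .$$

*Proof.* Choose strictly positive $A_0,A_1\in C^\infty(\overline{\mathbb B})$ of unit norm, within $\eta/8$ of $|\chi|$ and $|\chi'|$ respectively. Put $\nu_s=(1-s)A_0^2+sA_1^2$ for $s\in[0,1]$. The Neumann problem
$$\operatorname{div}(2\nu_s\nabla S_s)=A_0^2-A_1^2,\qquad\partial_{\mathbf n}S_s|_{\partial\mathbb B}=0,\qquad\int_{\mathbb B}S_s=0$$
has a unique solution, because $A_0^2-A_1^2$ has mean zero. This solution is smooth on $[0,1]\times\overline{\mathbb B}$.

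The field $2\nabla S_s$ is tangent to $\partial\mathbb B$. So the evolution defined by
$$\partial_sa_s+2\mathsf B(S_s,a_s)+(\Delta S_s)a_s=0\tag{8}$$
is unitary on $L^2(\mathbb B)$ and preserves $C_c^\infty(\mathbb B)$. One solution is $\sqrt{\nu_s}$. Take another solution $a_s$, with $a_0\in C_c^\infty(\mathbb B)$ and $\|a_0-A_0\|<\eta/8$. Then $\|a_1-A_1\|<\eta/8$ too.

For $\tau>0$, $0\le t\le\tau$ and $s=t/\tau$, put
$$\Psi(t)=a_se^{iS_s/\tau},\qquad W(t)=\tau^{-2}\big(\partial_sS_s+\mathsf Q(S_s)\big).$$
The function $\Psi$ is smooth, with compact support in $[0,\tau]\times\mathbb B$. By (8),
$$\partial_t\Psi-i(\Delta+W)\Psi=-ie^{iS_s/\tau}\Delta a_s .$$
Taylor's formula therefore gives
$$\big\|e^{i\delta\Delta}e^{i\delta W(t)}\Psi(t)-\Psi(t+\delta)\big\|\le C\delta+C_\tau\delta^2,$$
where $C=\sup_s\|\Delta a_s\|$ does not depend on $\tau$.

Over a partition of $[0,\tau]$ into steps of length $\delta$, these errors sum to at most $C\tau+C_\tau\tau\delta$. Choose first $\tau<\eta$, and then $\delta$, so that this is less than $\eta/2$.

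Finally, add a first step from $\chi$ to $\Psi(0)$ and a last step from $\Psi(\tau)$ to $\chi'$, both of duration zero. With suitable phases their errors are $\||\chi|-a_0\|$ and $\|a_1-|\chi'|\|$. Each is less than $\eta/4$. ∎

### 6.4. Encoding finitely many phases in one function

Combining Kronecker's theorem with a category argument is a classical device in harmonic analysis [Ka].

**Lemma 7.** *Let $f=\beta\circ\kappa$ be a well with floor $\mathbb B$. Let $\chi_0,\dots,\chi_{n-1}\in L^2(\mathbb B)$, let $\phi_1,\dots,\phi_n:\mathbb B\to\mathbb R$ be measurable, and let $\eta>0$. There are $w\in C^\infty$ and $\lambda_j\in\mathbb R$ such that $f+cw\in Z$ for every $c>0$, and*
$$\sum_j\big\|(e^{i\lambda_jw}-e^{i\phi_j})\chi_{j-1}\big\|<\eta .$$

*Proof.* By almost everywhere approximation and dominated convergence, we may assume that the $\phi_j$ are continuous on $\overline{\mathbb B}$. Fix $\delta>0$ and work in normal coordinates. Vitali's covering theorem gives disjoint closed Euclidean balls $K_1,\dots,K_L\subset\mathbb B\setminus\{o\}$ such that:

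- each $\phi_j$ oscillates by less than $\delta$ on each $K_l$;
- each $\chi_j$ has norm less than $\delta$ outside $\bigcup_l K_l$.

Choose interior points $x_l\in K_l$ at which $\kappa$ takes distinct values. Number the balls so that these values increase.

There is a diffeomorphism $\Xi$, compactly supported in $\mathbb B\setminus\{o\}$, that maps each $K_l$ into an arbitrarily small neighbourhood of $x_l$. To obtain it, cut off the vector fields $x_l-x$ in disjoint neighbourhoods of the $K_l$ and flow for a long time. Put $\tilde\kappa=\kappa\circ\Xi$. Then $\tilde\kappa\in\mathcal M$ and $\beta\circ\tilde\kappa=f$. We can also arrange that the $\tilde\kappa(K_l)$ are disjoint compact intervals of $(0,\infty)$, in increasing order.

Choose rationally independent numbers $0<\omega_1<\dots<\omega_L$. Let $\gamma$ be smooth and nondecreasing, zero near $(-\infty,0]$, and equal to $\omega_l$ on $\tilde\kappa(K_l)$. Put $w=\gamma\circ\tilde\kappa$. By (Z),
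$$f+cw=(\beta+c\gamma)\circ\tilde\kappa\in Z\qquad(c>0).$$
By Kronecker's theorem there are $\lambda_j$ with $|e^{i\lambda_j\omega_l}-e^{i\phi_j(x_l)}|<\delta$ for all $l$. Since $w=\omega_l$ on $K_l$,
$$\big\|(e^{i\lambda_jw}-e^{i\phi_j})\chi_{j-1}\big\|\le2\delta\|\chi_{j-1}\|+2\delta.$$
Take $\delta$ small enough. ∎

### 6.5. Conclusion

For unit vectors $\psi_0,\psi_1$ and $\eta>0$, the set
$$O(\psi_0,\psi_1,\eta)=\{f\in Z:\ \|G_\pi(f)\psi_0-\psi_1\|<5\eta\text{ for some }\pi\text{ with }|\pi|<3\eta\}$$
is open in $Z$. To prove that it is dense, we show that its closure contains every well $f$.

Lemma 5 gives $\pi$ and a unit vector $\chi\in L^2(\mathbb B)$ with
$$|\pi|<\eta,\qquad\|G_\pi(f)\psi_0-\chi\|<\eta.$$
Let $J$ be complex conjugation. For any pulse sequence $\tilde\pi$, the operator $JG_{\tilde\pi}(f)^{-1}J$ is the product of the same factors in reverse order. It is thus the propagator of a pulse sequence of the same duration. Applying Lemma 5 to $\overline{\psi_1}$ therefore gives $\pi'$ and a unit vector $\chi'\in L^2(\mathbb B)$ with
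$$|\pi'|<\eta,\qquad\|G_{\pi'}(f)\chi'-\psi_1\|<\eta.$$

Apply Lemma 6 to $\chi,\chi'$, and then apply Lemma 7. For $c>0$ put
$$f_c=f+cw\in Z,\qquad\pi_c=(\lambda_1/c,t_1,\dots,\lambda_n/c,t_n).$$
Since $f=0$ on $\mathbb B$, we have $e^{i\lambda_jf_c/c}\chi_{j-1}=e^{i\lambda_jw}\chi_{j-1}$. By unitarity and telescoping,
$$\|G_{\pi_c}(f_c)\chi-\chi'\|\le\sum_j\big\|e^{it_j\Delta}e^{i\lambda_jw}\chi_{j-1}-\chi_j\big\|<2\eta$$
for every $c>0$.

The sequences $\pi$ and $\pi'$ do not depend on $c$. So $G_\pi(f_c)\to G_\pi(f)$ and $G_{\pi'}(f_c)\to G_{\pi'}(f)$ as $c\to0$. Concatenating $\pi,\pi_c,\pi'$ shows that $f_c\in O(\psi_0,\psi_1,\eta)$ for small $c$. Since $f_c\to f$, density follows.

Intersect these open dense sets over a countable dense set of pairs $(\psi_0,\psi_1)$ and over $\eta=1/N$, $N\ge1$. By Baire's theorem the intersection contains some $f$. By unitarity, this $f$ satisfies (∗).

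It remains to replace pulses by piecewise constant controls. Duhamel's formula gives $\|e^{it(\Delta-V)}-e^{it\Delta}\|_{\mathrm{op}}\le t\|V\|_\infty$. So inserting $V$ in the free flights changes $G_\pi(f)$ by at most $|\pi|\,\|V\|_\infty$.

The constant control $u=-\lambda/\tau$, applied for time $\tau$, has propagator $e^{i\tau(\Delta-V)+i\lambda f}$. For smooth $\psi$, Duhamel's formula gives
$$\big\|e^{i\tau(\Delta-V)+i\lambda f}\psi-e^{i\lambda f}\psi\big\|\le\tau\sup_{0\le s\le1}\|(\Delta-V)e^{is\lambda f}\psi\|.$$
Hence this propagator converges strongly to $e^{i\lambda f}$ as $\tau\to0$. Together with (∗), this shows that piecewise constant controls steer any unit vector arbitrarily close to any other in arbitrarily small time.

For a prescribed $T$, choose $0<\delta<T$ such that $\|e^{it(\Delta-V)}\psi_1-\psi_1\|<\eta/2$ for $0\le t\le\delta$. Use $u=0$ until time $T-\delta$. Then steer to within $\eta/2$ of $\psi_1$ in time less than $\delta$, and use $u=0$ for the remaining time. ∎
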